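\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\val}{\mathrm{val}}

\title{Constant Communication over Data Words: From Protocols to Automata}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
A language has constant communication complexity if two parties, who hold a prefix of the input and the remaining suffix, can decide membership with boundedly many bounded messages. Over a finite alphabet, these are the regular languages. Over data words, where messages may carry data values, the class is known to lie between unambiguous register automata and weighted register automata. We determine it exactly, by showing that the upper bound is tight over the rationals. We also describe it without machines: a language belongs to the class if and only if it is regular over every finite set of values and has bounded \emph{sensitivity} to swaps of values. This yields a decidable syntax for the class. Yaghoubi, Boja\'nczyk, Lopez and Stefa\'nski conjecture that the lower bound is tight as well. We do not prove that conjecture, but reduce it to the removal of negative weights.
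\end{abstract}

\section{Introduction}

Regular languages can be recognised without any mention of automata. Cut a word in two, give the prefix to Alice and the suffix to Bob, and ask how much they must say to each other to decide membership. By the Myhill--Nerode theorem, a constant number of bits suffices exactly for the regular languages.

Traces that carry identifiers or tokens are better modelled by \emph{data words}, whose letters contain values from an infinite domain. In that setting, the usual definitions of regularity come apart: deterministic, unambiguous, non-deterministic and alternating register automata all differ. A definition by communication is then attractive, since it favours no machine model. Yaghoubi, Boja\'nczyk, Lopez and Stefa\'nski~\cite{YBLS} recently proposed one, in which Alice and Bob may also send a bounded number of data values. They left open which machines capture the resulting class, and proved two inclusions:
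\[
\text{unambiguous register automata} \;\subseteq\; \text{protocols} \;\subseteq\; \text{weighted register automata}.
\]
On the right, the weights of the runs on each word add up to $0$ or $1$. They conjecture that the first inclusion is an equality.

We prove that the \emph{second} inclusion is an equality over $\Q$, which gives the class a machine model. This is not a formal matter. A weighted automaton can add up contributions from unboundedly many values shared by Alice and Bob, and over a finite field it can indeed compute languages that have no protocol.

Our method comes from runtime verification. To monitor a universal quantifier over data, Aceto et al.~\cite{Aceto} evaluate the formula on one fresh value, which stands for almost all values, and use a \emph{guard} to isolate finitely many exceptions. We apply that idea at the cut between Alice and Bob. Each party treats its values as fresh for the other, and a guard lists the values for which this is unsafe. We show that guards can be taken of \emph{bounded} size, and that the two parties can find one together. Our contributions are:
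\begin{itemize}
\item A machine characterisation. A language has a protocol if and only if it is computed by a weighted register automaton over $\Q$. Weights in $\{-1,0,1\}$ suffice, and $k$ registers yield $k+1$ rounds (\Cref{thm:main}).
\item A machine-free characterisation. The same languages are those that have bounded sensitivity and are regular over every finite set of values (\Cref{thm:main}).
\item A decidable syntax for the class, whereas membership in the class is undecidable for non-deterministic register automata (\Cref{cor:syntax}).
\item The role of the field. No single positive characteristic is enough, but any two distinct characteristics are (\Cref{thm:fields}).
\end{itemize}
We fall short of the conjecture of~\cite{YBLS} itself. By \Cref{thm:main}, it is equivalent to the following statement about automata alone: every weighted register automaton with weights in $\{-1,0,1\}$ and values in $\{0,1\}$ has an equivalent unambiguous register automaton with guessing. We leave that statement open.

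\subparagraph*{Related work}
The closest work is~\cite{YBLS}, which treats arbitrary orbit-finite alphabets; we work with one value per letter. The passage from protocols to weighted automata is theirs, and we obtain another proof of it along the way. Their protocol for unambiguous automata uses a sunflower argument to narrow down the accepting run. Ours also discovers values round by round, but has no run to look for.

Register automata originate in~\cite{KF}, and guessing in~\cite{KZ}. The deterministic ones have a Myhill--Nerode theorem~\cite{BKL}. Weighted register automata and their equivalence algorithm are due to Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{BFKM}. Without guessing, a language that is both non-deterministic and co-non-deterministic is deterministic~\cite{KLT}. With guessing, the corresponding question belongs to a conjecture of Colcombet~\cite{Colcombet} (see~\cite{Piorkowski}).

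We rely on the theorems of Nisan and Szegedy~\cite{NS} and of Huang~\cite{Huang} on Boolean functions. Lowering the degree by hitting all monomials of top degree is an argument of Nisan and Smolensky (see~\cite{BdW}), which was carried over to functions of permutations in~\cite{DFLLV}. The decomposition into components in \Cref{sec:views} is M\"obius inversion, as used for $\mathrm{FI}\sharp$-modules~\cite{CEF}.

\section{Protocols and Automata}

\subsection{Data Words and Renamings}

We fix a countably infinite domain $\D$, equipped with equality only, and a finite set $\Gamma$ of labels. Let $\Sigma=\Gamma\times\D$, and $\Sigma_P=\Gamma\times P$ for $P\subseteq\D$. The set of values in a word $w\in\Sigma^*$ is $\val(w)$. A \emph{renaming} is a permutation of $\D$, and it acts on words letter by letter. It \emph{fixes} a set if it fixes each of its elements. A \emph{swap} is a renaming that exchanges two values and fixes all others. Swaps are \emph{disjoint} if they move disjoint pairs.

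A \emph{language} is a set $L\subseteq\Sigma^*$ that is closed under renamings. We identify it with its characteristic function. It is \emph{locally regular} if $L\cap\Sigma_P^*$ is regular for every finite $P$. We often treat a tuple of distinct values as the set of its entries.

\subsection{The Two Models}

\begin{definition}
A \emph{protocol} has a finite set $F$ of signals, a message length $m$ and a number $r$ of rounds. Alice holds a word $u$ and Bob holds a word $v$. In each round, each of them sends a message from $F\times\D^{\le m}$. That message is a function of the sender's word and of the messages of earlier rounds, and this function commutes with renamings. The verdict is a function of the transcript that is invariant under renamings. The protocol \emph{computes} $L$ if the verdict is $L(uv)$ for all $u,v$.
\end{definition}

Letting the parties speak in turn only changes the number of rounds. Allowing messages from an arbitrary orbit-finite set does not enlarge the class either, since the proof of \Cref{prop:necessary} applies to such messages too.

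\begin{definition}[\cite{BFKM}]
A \emph{weighted automaton} with $k$ registers over a field $K$ has a finite set of locations. A state is a location together with a tuple of at most $k$ distinct values. States have initial and final weights, transitions have weights, and all of these are invariant under renamings. There is no guessing: a state of non-zero initial weight holds no value, and the target of a transition of non-zero weight holds only values from its source or from the letter read.

The weight of a run is the product of its initial, transition and final weights. The automaton \emph{computes} the function that maps a word to the sum of the weights of its runs. It is \emph{signed} if $K=\Q$ and all weights are in $\{-1,0,1\}$.
\end{definition}

\subsection{Sensitivity}

\begin{definition}
A swap $\tau$ is \emph{sensitive} for $(u,v)$ if $L(u\cdot\tau v)\ne L(uv)$. The \emph{sensitivity} of $L$ is the supremum, over all $(u,v)$, of the number of pairwise disjoint sensitive swaps.
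\end{definition}
Since $L(u\cdot\tau v)=L(\tau u\cdot v)$, it does not matter on which side the swap is applied.

\begin{example}\label{ex:sens}
The language ``the last value does not occur earlier'' has sensitivity $1$, because every sensitive swap moves the last value of $v$. Its protocol has Bob send that value to Alice.

The language ``some value occurs twice'' has infinite sensitivity. Take $u$ and $v$ of length $n$ with $2n$ distinct values. For each $i$, swapping the $i$th value of $u$ with the $i$th value of $v$ is sensitive.
\end{example}

\begin{theorem}\label{thm:main}
For a language $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is computed by a protocol;
\item $L$ is computed by a weighted automaton over $\Q$;
\item $L$ is computed by a signed automaton;
\item $L$ is locally regular and has finite sensitivity.
\end{enumerate}
Moreover, an automaton with $k$ registers yields a protocol with $k+1$ rounds, and sensitivity $s$ yields a signed automaton with $s^2$ registers.
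\end{theorem}

A function $g\colon\{0,1\}^n\to\{0,1\}$ is represented over any field by a unique multilinear polynomial. Its \emph{degree} is the degree of that polynomial, over $\Q$ unless stated otherwise. We use two published results.

\begin{theorem}[Nisan and Szegedy~\cite{NS}]\label{thm:NS}
A Boolean function of degree at most $k$ depends on at most $k2^{k-1}$ variables.
\end{theorem}

\begin{theorem}[Huang~\cite{Huang}]\label{thm:Huang}
If at every point there are at most $s$ variables whose individual flip changes the value of a Boolean function, then its degree is at most $s^2$.
\end{theorem}

They apply through the following construction. Given pairwise disjoint swaps $\tau_1,\dots,\tau_n$ and $z\in\{0,1\}^n$, write $\tau^z$ for the product of the $\tau_i$ with $z_i=1$. A \emph{cube} of $L$ is a function of the form $z\mapsto L(u\cdot\tau^z v)$.

\begin{lemma}\label{lem:cubes}
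If $L$ is computed by a weighted automaton with $k$ registers over $K$, then $L$ is locally regular and all its cubes have degree at most $k$ over $K$.
\end{lemma}
\begin{proof}
Let $\alpha_u(q)$ be the total weight of reaching state $q$ on $u$, and $\beta_v(q)$ that of accepting $v$ from $q$. As $\tau^z$ is an involution,
\[
L(u\cdot\tau^z v)=\sum_q\alpha_u(q)\,\beta_v(\tau^z q).
\]
The sum is finite. At most $k$ of the swaps move a value of $q$, so each term depends on at most $k$ variables.

Only finitely many states, say $D$, are reachable on words over $\Sigma_P$. The residuals of $L\cap\Sigma_P^*$ thus lie in a vector space of functions of dimension at most $D$. Such a space contains at most $2^D$ functions with values in $\{0,1\}$.
\end{proof}

\begin{proposition}\label{prop:necessary}
In \Cref{thm:main}, each of (1), (2) and (3) implies (4).
\end{proposition}
\begin{proof}
Condition (3) is a special case of (2). Assume (2). Given $n$ disjoint sensitive swaps, the associated cube depends on all its $n$ variables. Hence $n\le k2^{k-1}$, by \Cref{lem:cubes} and \Cref{thm:NS}. Local regularity is part of \Cref{lem:cubes}.

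Assume (1). If $\tau$ fixes all values in the transcript of $(u,v)$, then, by induction on the rounds, $(u,\tau v)$ has the same transcript. So the sensitivity is at most $2rm$.

Since messages commute with renamings, words over $\Sigma_P$ only produce messages with values in $P$. There are finitely many such transcripts. The pairs with a given transcript form a product set, on which $L(uv)$ is constant. The residual of $u$ over $\Sigma_P$ is therefore determined by the set of transcripts in which $u$ can take part, and there are finitely many residuals.
\end{proof}

\section{Fresh Values and Guards}

\subsection{Views and Components}\label{sec:views}

A \emph{test} is a function $x\colon\Sigma^*\to\{0,1\}$ that has a finite \emph{support} $S\subseteq\D$, meaning that $x(\pi v)=x(v)$ whenever $\pi$ fixes $S$. The main examples are the residuals $x^u\colon v\mapsto L(uv)$, supported by $\val(u)$.

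A test is \emph{$s$-stable} if, for all words $p,v$, there are at most $s$ pairwise disjoint swaps $\tau$ with $x(p\cdot\tau v)\ne x(pv)$. If $L$ has sensitivity at most $s$, then its residuals are $s$-stable.

\begin{definition}
Let $x$ be a test with support $S$, and let $Z\subseteq\D$ be finite. The \emph{view} of $x$ on $Z$ is the test $x|_Z(v)=x(v')$, where $v'$ is obtained from $v$ by injectively renaming its values outside $Z$ to values outside $S\cup Z$. The \emph{component} of $x$ at a finite set $T$ is the integer-valued function
\[
x_T=\sum_{Z\subseteq T}(-1)^{|T\setminus Z|}\,x|_Z .
\]
The \emph{degree} of $x$ is the largest size of a set $T$ with $x_T\ne0$, and $0$ if there is none.
\end{definition}

In words, $x|_Z$ treats every value outside $Z$ as fresh. The choice of $v'$ is immaterial, since two choices differ by a renaming that fixes $S$. The following facts come directly from the definition.
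\begin{itemize}
\item $x|_Z$ is supported by $Z$, and $x_T$ is supported by $T$.
\item $(x|_Z)|_{Z'}=x|_{Z\cap Z'}$, and $x|_Z=x$ if $S\subseteq Z$.
\item $x_T(v)=0$ unless $T\subseteq S\cap\val(v)$, as the terms otherwise cancel in pairs.
\item $x|_G=\sum_{T\subseteq G}x_T$, by M\"obius inversion. In particular, $x=\sum_T x_T$.
\end{itemize}
Views of an $s$-stable test are $s$-stable: apply one renaming that fixes $Z$ and sends the other values of $p$, of $v$ and of the swaps outside $S$. The quotients $v\mapsto x(pv)$ are $s$-stable too.

\begin{lemma}\label{lem:degree}
An $s$-stable test has degree at most $s^2$. If $L$ is computed by a weighted automaton over $\Q$ with $k$ registers, then its residuals have degree at most $k$.
\end{lemma}
\begin{proof}
Fix $v$. The Boolean function $Z\mapsto x|_Z(v)$, on the subsets of $\val(v)$, has the numbers $x_T(v)$ as its coefficients. For each $a\in\val(v)$, let $\tau_a$ swap $a$ with a fresh value of its own. Up to complementing the variables, which preserves the degree, our function is $z\mapsto x(\tau^zv)$. Since the swaps commute, stability bounds by $s$ the number of sensitive variables at every point. \Cref{thm:Huang} gives the first claim. When $x$ is a residual, the function is a cube, and \Cref{lem:cubes} gives the second.
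\end{proof}

\subsection{Guards}

\begin{definition}
A finite set $G$ \emph{guards} $(x,v)$ if $x(\pi v)=x(v)$ for every renaming $\pi$ that fixes $G$. It guards $(x,v)$ \emph{to depth $j$} if $x_T(\pi v)=0$ for every such $\pi$ and every $T$ with $|T\setminus G|>j$.
\end{definition}

Both properties persist when $v$ is replaced by $\pi v$, for $\pi$ fixing $G$. If $x$ has degree at most $k$, then $\varnothing$ guards $(x,v)$ to depth $k$. If $G$ guards $(x,v)$ to depth $0$, then for every $\pi$ that fixes $G$,
\begin{equation}\label{eq:guard}
x(\pi v)=\sum_{T\subseteq G}x_T(\pi v)=x|_G(\pi v)=x|_G(v).
\end{equation}
So $G$ guards $(x,v)$, and all values outside $G$ may be treated as fresh.

It remains to lower the depth. For $j\ge1$, a \emph{$j$-match over $G$} is a triple $(R,\bar a,\bar b)$ such that:
\begin{itemize}
\item $R\subseteq G$, and each of $\bar a,\bar b$ is a $j$-tuple of distinct values outside $G$;
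\item $x_{R\cup\bar a}(\pi v)\ne0$ for a renaming $\pi$ that fixes $G$ and maps $\bar b$ to $\bar a$.
\end{itemize}
The choice of $\pi$ is immaterial, because $x_{R\cup\bar a}$ is supported by $R\cup\bar a$. The tuple $\bar a$ lies in any support of $x$, and $\bar b$ lies in $\val(v)$. Matches are \emph{independent} if their tuples $\bar a$ are pairwise disjoint and their tuples $\bar b$ are pairwise disjoint. A set \emph{meets} a match if it contains an entry of $\bar a$ or of $\bar b$.

\begin{lemma}\label{lem:guard}
Let $x$ have degree at most $k$, and let $N_k=k2^k+1$.
\begin{enumerate}
\item There are no $N_k$ independent $j$-matches over $G$.
\item If $G$ guards $(x,v)$ to depth $j\ge1$, and a finite set $G'\supseteq G$ meets every $j$-match over $G$, then $G'$ guards $(x,v)$ to depth $j-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose that $(R_i,\bar a_i,\bar b_i)$, for $i\le N_k$, are independent. A single renaming $\pi$ fixes $G$ and maps each $\bar b_i$ to $\bar a_i$. The Boolean function $Z\mapsto x|_Z(\pi v)$ has degree at most $k$, and has a non-zero coefficient at each $R_i\cup\bar a_i$. It thus depends on at least $N_k$ variables, which contradicts \Cref{thm:NS}.

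For (2), suppose that $\pi$ fixes $G'$, that $x_T(\pi v)\neq0$, and that $|T\setminus G'|\ge j$. By assumption $|T\setminus G|\le j$, so $T\setminus G=T\setminus G'$, and this set has exactly $j$ elements. List them as $\bar a$. Then $(T\cap G,\bar a,\pi^{-1}\bar a)$ is a $j$-match over $G$. Both of its tuples avoid $G'$, which is a contradiction.
\end{proof}

\subsection{Finitely Many Values Suffice}

Local regularity only speaks of words with boundedly many values. To exploit it, we move arbitrary words into a finite part of the domain.

\begin{lemma}\label{lem:pool}
For every $s$ there is a number $C_s$ with the following property. Let $x$ be an $s$-stable test with support $S$, and let $P\supseteq S$ be finite with $|P|\ge|S|+C_s$. If $x$ takes the value $1$, then it does so on a word of $\Sigma_P^*$.
\end{lemma}
\begin{proof}[Proof sketch]
We rewrite the word from left to right, and keep a guard inside $P$ at the current cut. A value outside the guard may be swapped with a value of $P$, which places the next letter in $\Sigma_P$. Reading that letter adds one value to the guard. We then use \Cref{lem:guard} to build a new, small guard, while the old one allows us to move the values of the new one into $P$. The full proof is in \Cref{app:pool}.
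\end{proof}

We say that $L$ has \emph{finite index} if $\{x^u|_Z : u\in\Sigma^*\}$ is finite for every finite $Z$.

\begin{proposition}\label{prop:index}
A locally regular language of finite sensitivity has finite index.
\end{proposition}
\begin{proof}
Let $s$ bound the sensitivity and fix $Z$. Choose $Z\subseteq P_0\subseteq P_1$, with $C_{2s}$ new values at each step.

The exclusive or of two views $x^u|_Z$ and $x^{u'}|_Z$ is a $2s$-stable test supported by $Z$. By \Cref{lem:pool}, distinct views differ on a word of $\Sigma_{P_0}^*$.

For $v,v'\in\Sigma_{P_0}^*$, write $v\sim v'$ if $L(uv)=L(uv')$ for all $u\in\Sigma_{P_1}^*$. By local regularity, $\sim$ has finitely many classes. It remains to show that every view is constant on each class.

Suppose that $x^u|_Z(v)\ne x^u|_Z(v')$. Rename the values of $u$ outside $Z$ to values outside $P_0$, and call the result $u'$. Then $L(u'v)\ne L(u'v')$. The function $w\mapsto L(wv)\oplus L(wv')$, with $w$ read from right to left, is a $2s$-stable test supported by $P_0$. We have just seen that it takes the value $1$. By \Cref{lem:pool}, it does so on a word over $\Sigma_{P_1}$. Hence $v\not\sim v'$.
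\end{proof}

\section{A Machine Model for Protocols}

\subsection{Weighted Automata Capture Protocols\dots}

By \Cref{lem:degree} and \Cref{prop:index}, condition (4) of \Cref{thm:main} gives finite index and residuals of bounded degree. We now turn these two properties into a protocol and into an automaton.

\subparagraph*{Colours}
Bob has his own tests $y^v\colon u\mapsto L(uv)$. They satisfy
\begin{equation}\label{eq:symmetry}
x^u|_Z(v)=y^v|_Z(u),
\end{equation}
since both sides evaluate $L$ on $uv$ after the values outside $Z$ have been renamed apart in the two halves. A Boolean matrix with finitely many distinct rows has finitely many distinct columns. So finite index also gives finitely many views $y^v|_Z$.

Fix distinct reference values $d_1,d_2,\dots$. Let $\bar c$ be a tuple of $n$ distinct values, and let $\rho$ be a renaming that maps it to $\bar d=(d_1,\dots,d_n)$. The \emph{colour} of $\bar c$ in Alice's word $u$ is $x^{\rho u}|_{\bar d}$, and its colour in Bob's word $v$ is $y^{\rho v}|_{\bar d}$. By \eqref{eq:symmetry}, these do not depend on the choice of $\rho$. There are finitely many colours for each $n$.

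\begin{lemma}\label{lem:colour}
Let $\pi$ map $\bar c'$ to $\bar c$, and let $Z\subseteq\bar c$. The value $x^u|_Z(\pi v)$ depends only on the colour of $\bar c$ in $u$, the colour of $\bar c'$ in $v$, and the positions of $Z$ in $\bar c$.
\end{lemma}
\begin{proof}
After renaming $u$ and $v$, we may assume that $\bar c=\bar c'=\bar d$ and that $\pi$ is the identity. The colours are then $x^u|_{\bar d}$ and $y^v|_{\bar d}$, and they determine $x^u|_Z$ and $y^v|_Z$. If $u'$ and $v'$ give the same colours, then by \eqref{eq:symmetry},
\[
x^u|_Z(v)=x^{u'}|_Z(v)=y^v|_Z(u')=y^{v'}|_Z(u')=x^{u'}|_Z(v').\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:protocol}
If $L$ has finite index and its residuals have degree at most $k$, then $L$ has a protocol with $k+1$ rounds.
\end{proposition}
\begin{proof}
Let $G$ be the set of values sent so far, listed as $\bar g$ in their order of appearance. The parties play one round for each $j=k,\dots,1$. We show that, before round $j$, the set $G$ guards $(x^u,v)$ to depth $j$. This holds initially, with $G=\varnothing$.

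In round $j$, Alice considers the $j$-tuples $\bar a$ of distinct values from $\val(u)\setminus G$, and groups them by the colour of $\bar g\bar a$ in $u$. In each group she greedily picks pairwise disjoint tuples, until she has $N_k$ of them or none can be added. She scans the tuples in the lexicographic order given by first occurrences in $u$, so her choices commute with renamings. She sends all the values she picked. Bob does the same with $v$. By induction on the rounds, the size of $G$, the number of colours and the length of the messages are bounded independently of $u$ and $v$.

Let $G'$ be the new set of values sent. Suppose that it does not meet some $j$-match $(R,\bar a,\bar b)$ over $G$. Then $\bar a$ was still available when Alice stopped, so she picked $N_k$ disjoint tuples $\bar a_i$ from its group. Likewise, Bob picked $N_k$ disjoint tuples $\bar b_i$ from the group of $\bar b$. By \Cref{lem:colour}, every $(R,\bar a_i,\bar b_i)$ is a $j$-match. These matches are independent, which contradicts \Cref{lem:guard}(1). So $G'$ meets every $j$-match, and \Cref{lem:guard}(2) gives depth $j-1$.

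After these rounds, $L(uv)=x^u|_G(v)$ by \eqref{eq:guard}. In the last round, each party signals the colour of $\bar g$. By \Cref{lem:colour}, this determines the verdict.
\end{proof}

\begin{proposition}\label{prop:automaton}
If $L$ has finite index and its residuals have degree at most $k$, then $L$ is computed by a signed automaton with $k$ registers.
\end{proposition}
\begin{proof}[Proof sketch]
The states are the views of residuals on at most $k$ values. Reading a letter can produce a view $t$ on a set $Z$ of $k+1$ values. Since $t_Z=0$, we have
\begin{equation}\label{eq:signs}
t=\sum_{Z'\subsetneq Z}(-1)^{k-|Z'|}\,t|_{Z'} .
\end{equation}
The automaton branches to these smaller views, with the corresponding signs. The full proof is in \Cref{app:automaton}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
By \Cref{prop:necessary}, each of (1), (2) and (3) implies (4). Assume (4), with sensitivity $s$. Then $L$ has finite index by \Cref{prop:index}, and its residuals have degree at most $s^2$ by \Cref{lem:degree}. \Cref{prop:protocol} gives (1). \Cref{prop:automaton} gives (3) with $s^2$ registers, and hence (2). If $L$ has an automaton with $k$ registers, then \Cref{lem:degree} lets us apply \Cref{prop:protocol} with that $k$.
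\end{proof}

Condition (4) is usually easy to check. In the next corollary, a \emph{non-deterministic register automaton} is a weighted automaton in which weights are replaced by renaming-invariant sets of initial states, transitions and final states, and in which guessing is allowed.

\begin{corollary}
If $L$ and its complement are both recognised by non-deterministic register automata, then $L$ has a protocol and a signed automaton.
\end{corollary}
\begin{proof}
Let both automata have $k$ registers. One of them accepts $uv$, by a run that is in some state $q$ after $u$. It also accepts $u\cdot\tau v$ whenever $\tau$ fixes the values of $q$. So the sensitivity is at most $k$. On a word over $\Sigma_P$, a run can be renamed step by step so that it only uses $P$ and $2k$ further values. This gives local regularity.
\end{proof}

\begin{corollary}\label{cor:syntax}
It is decidable whether a weighted automaton over $\Q$ computes a language that has a protocol, and inclusion is decidable between such languages. It is undecidable whether the language of a non-deterministic register automaton has a protocol.
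\end{corollary}
\begin{proof}
The functions computed by weighted automata are effectively closed under linear combinations and pointwise products, by the usual union and product constructions. Equality with zero is decidable for them~\cite{BFKM}. By \Cref{thm:main}, such a function $f$ is a language with a protocol if and only if $f^2-f=0$. Inclusion of $f$ in $g$ is expressed by $f(1-g)=0$.

Universality of non-deterministic register automata is undecidable~\cite{NSV}. Given the language $M$ of such an automaton, let $M'=M\#\Sigma^*\cup\Sigma^*\#E$. Here, $\#$ stands for any letter with a new label, and $E$ is the language ``some value occurs twice''. An automaton for $M'$ can be computed. If $M=\Sigma^*$, then $M'$ depends only on the labels and is regular in them, so it has a protocol. Otherwise, pick $w\notin M$. For $v\in\Sigma^*$, we have $w\#v\in M'$ if and only if $v\in E$. By \Cref{ex:sens}, $M'$ then has infinite sensitivity.
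\end{proof}

\subsection{\dots But Not in Positive Characteristic}

The field $\Q$ cannot be replaced by a finite field. It can, however, be replaced by two of them. We use a theorem of Gopalan, Lovett and Shpilka~\cite{GLS}: for distinct primes $p$ and $q$, the number of variables on which a Boolean function depends is bounded in terms of $p$ and of its degrees over $\mathbb{F}_p$ and $\mathbb{F}_q$.

\begin{theorem}\label{thm:fields}
For every prime $p$, some language is computed by a weighted automaton over $\mathbb{F}_p$ and has no protocol. In contrast, if $K$ and $K'$ are fields of different characteristics, then a language has a protocol if and only if it is computed by weighted automata over both $K$ and $K'$.
\end{theorem}
\begin{proof}
One register suffices to compute the number of distinct values in a word: take one run of weight $1$ for the last occurrence of each value~\cite{BFKM}. Over $\mathbb{F}_p$, the $(p-1)$th power of this function is the language ``the number of distinct values is not divisible by $p$''. Take $u$ and $v$ as in \Cref{ex:sens}, with $n$ a multiple of $p$. Each of the $n$ swaps considered there lowers the count from $2n$ to $2n-1$. So the sensitivity is infinite, and there is no protocol.

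A language with a protocol has a signed automaton, which computes it over every field. Conversely, suppose that $L$ has automata over $K$ and $K'$. By \Cref{lem:cubes}, it is locally regular, and its cubes have bounded degree over both fields. The degree of a Boolean function depends only on the characteristic of the field. The cubes therefore depend on boundedly many variables, by \Cref{thm:NS} if one characteristic is zero, and by~\cite{GLS} otherwise. So $L$ has finite sensitivity, and \Cref{thm:main} applies.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of \Cref{lem:pool}}\label{app:pool}

Let $k=s^2$, $B=2k^2N_k$ and $C_s=2B+1$. We first show how to exchange a guard for a small one.

\begin{claim}\label{clm:shrink}
Let $x$ be an $s$-stable test supported by a finite set $P$. Let $H\subseteq P$ guard $(x,v)$, with $|P|\ge|H|+B$. Then there are a renaming $\pi$ and a set $G\subseteq P$ such that $x(\pi v)=x(v)$, $|G|\le B$, and $G$ guards $(x,\pi v)$.
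\end{claim}
\begin{claimproof}
By \Cref{lem:degree}, $x$ has degree at most $k$. Start with $G=\varnothing$. For $j=k,\dots,1$, we update $G$ and $v$, and maintain the following before stage $j$:
\begin{itemize}
\item $G\subseteq P$ and $|G|\le2kN_k(k-j)$;
\item $G$ guards $(x,v)$ to depth $j$;
\item $H$ guards $(x,v)$, and $x(v)$ has its original value.
\end{itemize}
Take a maximal independent family of $j$-matches over $G$. By \Cref{lem:guard}(1), it has fewer than $N_k$ members. Let $A$ collect the entries of their tuples $\bar a$, and $E$ those of their tuples $\bar b$. Then $|A|,|E|\le kN_k$, and $A\subseteq P$ because $P$ supports $x$. By maximality, every $j$-match has $\bar a\cap A\ne\varnothing$ or $\bar b\cap E\ne\varnothing$.

We have $|H|+|G|+|E|\le|H|+B\le|P|$ and $H\cup G\subseteq P$. So some renaming $\sigma$ fixes $H\cup G$ and maps $E$ into $P$. Replace $v$ by $\sigma v$. Since $\sigma$ fixes $H$, the value $x(v)$ is unchanged and $H$ is still a guard. Since $\sigma$ fixes $G$, the set $G$ still guards to depth $j$. The new $j$-matches are the triples $(R,\bar a,\sigma\bar b)$, where $(R,\bar a,\bar b)$ is an old one. All of them are met by $G\cup A\cup\sigma E\subseteq P$, which we take as the new $G$. By \Cref{lem:guard}(2), it guards to depth $j-1$.

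At the end, $|G|\le B$ and $G$ guards to depth $0$. By \eqref{eq:guard}, it is a guard.
\end{claimproof}

Now let $x$, $S$ and $P$ be as in the lemma. We maintain words $p\in\Sigma_P^*$ and $v\in\Sigma^*$, and a set $H\subseteq P$, such that:
\begin{itemize}
\item $x(pv)=1$;
\item $|H|\le|S|+B+1$;
\item $H$ guards $(x',v)$, where $x'$ is the quotient $w\mapsto x(pw)$.
\end{itemize}
Initially, $p$ is empty, $v$ is any word with $x(v)=1$, and $H=S$.

Suppose that $v$ is not empty. The test $x'$ is $s$-stable and supported by $P$, and $|P|\ge|H|+B$. By \Cref{clm:shrink}, after renaming $v$ we still have $x'(v)=1$, and some $G\subseteq P$ with $|G|\le B$ guards $(x',v)$. If the first value of $v$ is outside $P$, swap it in $v$ with a value of $P\setminus G$. This swap fixes $G$, so both properties persist.

Now $v=(\gamma,d)v'$ with $d\in P$. For every $\pi$ that fixes $G\cup\{d\}$,
\[
x\big(p\,(\gamma,d)\cdot\pi v'\big)=x'(\pi v)=x'(v)=1 .
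\]
So the invariant holds for $p(\gamma,d)$, $v'$ and $H=G\cup\{d\}$. The word $v'$ is shorter than $v$. When it becomes empty, we have $p\in\Sigma_P^*$ and $x(p)=1$.\qed

\subsection{Proof of \Cref{prop:automaton}}\label{app:automaton}

The locations are the pairs $(n,c)$, where $n\le k$ and $c$ is one of Alice's colours for $n$-tuples. They are finitely many, since $L$ has finite index.

We use the states made of a location $(n,c)$ and a tuple $\bar a$ of $n$ distinct values, and give weight $0$ to everything that involves other states. Such a state \emph{denotes} the test $v\mapsto c(\rho v)$, where $\rho$ maps $\bar a$ to $(d_1,\dots,d_n)$. For a fixed $\bar a$, this is a bijection between these states and the views $x^u|_{\bar a}$, for $u\in\Sigma^*$.

The state with no values that denotes $x^\varepsilon=L$ has initial weight $1$, and all other states have initial weight $0$. The final weight of a state is the value of its test on the empty word.

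Consider a state $q$ with tuple $\bar a$, and a letter $(\gamma,d)$. Let $\bar b$ be $\bar a$ if $d\in\bar a$, and $\bar ad$ otherwise. The state $q$ denotes some $x^u|_{\bar a}$. Renaming the values of $u$ outside $\bar a$ does not change that view, so we may assume that $d\notin\val(u)\setminus\bar a$. The test
\[
t(v)=x^u|_{\bar a}\big((\gamma,d)\,v\big)
\]
depends only on $q$ and on the letter. Moreover, $t=x^{u(\gamma,d)}|_{\bar b}$: both sides evaluate $L$ on $u(\gamma,d)v$ after renaming the values of $u$ outside $\bar a$ to fresh ones. We distinguish two cases.
\begin{itemize}
\item If $\bar b$ has at most $k$ entries, there is a single transition, of weight $1$. It leads to the state with tuple $\bar b$ that denotes $t$.
\item Otherwise, $\bar b$ has $k+1$ entries. The component of $t$ at $\bar b$ is that of the residual $x^{u(\gamma,d)}$, so it vanishes, and \eqref{eq:signs} holds with $Z=\bar b$. For each proper subsequence $\bar b'$ of $\bar b$, there is a transition of weight $(-1)^{k-|\bar b'|}$. It leads to the state with tuple $\bar b'$ that denotes $t|_{\bar b'}=x^{u(\gamma,d)}|_{\bar b'}$.
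\end{itemize}
These weights lie in $\{-1,0,1\}$, are invariant under renamings, and involve no guessing. In both cases, $t$ is the weighted sum of the tests denoted by the successors of $q$. By induction on the length of $v$, the total weight of accepting $v$ from a state is the value at $v$ of the test it denotes. For the initial state, that value is $L(v)$.\qed

\end{document}
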